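\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,breaklinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Rademacher complexity for Markov chains: A short proof by holding out blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For classes of Vapnik-Chervonenkis type, Bertail and Portier bounded the block Rademacher complexity of a Harris chain in terms of the block variance and the tails of the regeneration time. Their argument is a reduction to an inequality of Gin\'e and Guillou. A short proof from first principles is given here, with explicit constants. Each random sign is replaced by zero with probability one half, and the blocks that are held out in this way pay for the variance. The empirical radius of the class then never has to be estimated. As a result, the symmetrization of the squares, the contraction principle and the implicit inequality of the usual argument all disappear.
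\end{abstract}

\noindent \textbf{Keywords}: Markov chains; Rademacher complexity; Regeneration; VC classes; Maximal inequalities.

\section{Introduction}

Let $X=(X_i)_{i\in\mathbb N}$ be a Harris chain with regeneration blocks $B_1,B_2,\ldots$, and let $\mathcal F$ be a countable class of functions on its state space. Write $f'(B)$ for the sum of $f$ along a block $B$. Given independent random signs $\epsilon_k$, consider
\[
R_{n,B}(\mathcal F)=\mathbb E_A\sup_{f\in\mathcal F}\left|\sum_{k=1}^n\epsilon_kf'(B_k)\right|.
\]
This \textit{block Rademacher complexity} was introduced by \cite{BP} to control suprema of empirical processes along the chain, with kernel density estimation and the Metropolis-Hastings algorithm in view. Their main result, Theorem 4 in the arXiv version, bounds $R_{n,B}(\mathcal F)$ when $\mathcal F$ is of Vapnik-Chervonenkis (VC) type. The bound improves when the block sums have small variance. Further maximal inequalities for blocks appear in \cite{CC}.

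Our aim is to prove that theorem by elementary means. No result on empirical processes is quoted in the proof. Its tools are the inequalities of Jensen and Cauchy-Schwarz, a telescoping sum, and the fact that
\begin{equation}\label{eq:scalar}
\cosh u+e^{-u^2}\le 2\qquad\text{for }|u|\le1.
\end{equation}

\paragraph{The usual argument.}
\cite{BP} discard the long blocks, show that the remaining block sums form a VC class, and apply the inequality of \cite{GG}. Most of the work lies in that inequality. The difficulty is that chaining is carried out for a fixed sample, so it involves the \textit{empirical radius} $\sup_g(\sum_kg(\xi_k)^2)^{1/2}$ of the class, whereas the hypothesis only bounds each $\mathbb E[g(\xi_1)^2]$. The standard proof takes four steps:
\begin{enumerate}[(a)]
\item bound the complexity by an entropy integral running up to the empirical radius;
\item move the expectation inside this integral by concavity;
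\item bound the radius by the complexity itself, by symmetrizing the squares and applying the contraction principle \citep[Theorem 4.12]{LT};
\item solve the implicit inequality that results.
\end{enumerate}
This scheme goes back to \cite{T}; see also \cite{EM,GK,CCK}. A concise account is given by \cite{VW}, and explicit constants for VC-subgraph classes by \cite{BC}. The recent elementary inequalities of \cite{P} are stated with shatter coefficients. They carry a factor $\log n$ that is absent from the theorem considered here.

\paragraph{Holding out.}
At the cost of a factor $2$, we replace the signs by variables $\eta_k$ that vanish with probability $1/2$. The observations with $\eta_k=0$ play no part in $\sum_k\eta_kg(\xi_k)$, so they are independent of the function that maximizes this sum. We may therefore subtract a multiple of their squares inside the supremum and pay only for the \textit{true} second moment. By \eqref{eq:scalar}, this penalty absorbs the fluctuations on a first net, however large its points are. The remaining increments have deterministic lengths and contribute a convergent series. Step (a) shrinks to this series, and steps (b), (c) and (d) are not needed.

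\paragraph{Related ideas.}
The truncation of the blocks is that of \cite{BP}. So is the use of Cauchy-Schwarz within a block, which they trace to \cite{L}. Chaining is classical \citep{D}. The closest precedent for our argument is the \textit{offset Rademacher process} of \citet[Lemma 6]{LRS}, where a quadratic penalty handles a first net and chaining handles the rest; see also \cite{ZH}. Their penalty involves all the observations, so removing it would bring back the empirical radius. Comparing sums of squares on two samples is the idea of the square root trick \citep{GZ}. Two-point inequalities in the spirit of \eqref{eq:scalar}, in which one observation compensates for another, are used by \cite{SZ} and \cite{HD}. The step that we have not found elsewhere is to place the penalty on the zeros of three-valued signs, where Jensen's inequality removes it.

\paragraph{Outline.}
Section \ref{sec:back} fixes the setting. Section \ref{sec:rad} contains the hold-out argument and the construction of nets for block sums. The theorem is stated and deduced in Section \ref{sec:main}.

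\section{Regenerative Markov chains}\label{sec:back}

Let $X$ have transition kernel $P$ and initial law $\nu$ on a countably generated space $(E,\mathcal E)$, and let $\tau_S$ denote the hitting time of a set $S$. We keep the standing hypothesis of \cite{BP}.
\begin{itemize}
\item[(H)] The chain is aperiodic and positive Harris recurrent. There are a set $S$, a number $\delta>0$ and a probability $\Psi$ carried by $S$ such that $P(x,\cdot)\ge\delta\Psi$ for all $x\in S$. Moreover $\sup_{x\in S}\mathbb E_x[\tau_S]$ and $\mathbb E_\nu[\tau_S]$ are finite.
\end{itemize}
The splitting construction \citep{N,AN} attaches Bernoulli marks $Y_i$ to the chain in such a way that $A=S\times\{1\}$ is an atom for $(X_i,Y_i)$. If $S$ is already an atom, one takes $A=S$. Let $\tau_A=\tau_A(1)<\tau_A(2)<\cdots$ be the successive positive times of visit to $A$, and let $\mathbb E_A$ be the expectation for a start in $A$. By the strong Markov property, the blocks
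\[
B_k=(X_{\tau_A(k)+1},\ldots,X_{\tau_A(k+1)}),\qquad k\ge1,
\]
are i.i.d., with the law that $(X_1,\ldots,X_{\tau_A})$ has under $\mathbb P_A$. This is the only property of the chain that will be used. For a block $B=(x_1,\ldots,x_m)$, put $\ell(B)=m$ and $f'(B)=f(x_1)+\cdots+f(x_m)$.

\section{Block Rademacher complexity}\label{sec:rad}

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean inner product and norm of $\mathbb R^n$. The vector $\epsilon$ is uniform on $\{-1,1\}^n$ and independent of the observations. A \textit{$\rho$-net} of $T\subset\mathbb R^n$ is a subset of $T$ that comes within distance $\rho$ of every point of $T$.

\subsection{The independent case}

For finitely many bounded random variables $Z_i$ and any $\theta>0$, Jensen's inequality gives
\begin{equation}\label{eq:max}
\mathbb E\max_iZ_i\le\frac1\theta\log\mathbb E\max_ie^{\theta Z_i}\le\frac1\theta\log\sum_i\mathbb Ee^{\theta Z_i}.
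\end{equation}
We shall use it with the following two estimates.

\begin{lemma}\label{lem:signs}
Let $\eta$ take the values $-1,0,1$ with probabilities $1/4,1/2,1/4$. Then
\begin{enumerate}[(i)]
\item $\mathbb E\exp(u\eta-u^2\mathrm 1_{\{\eta=0\}})\le1$ for $|u|\le1$;
\item $\mathbb E\exp(u\eta)\le\exp(u^2/4)$ for all $u\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first expectation is $(\cosh u+e^{-u^2})/2$, so (i) is \eqref{eq:scalar}. To check it, note that $x\mapsto\cosh\sqrt x+e^{-x}$ is convex on $[0,1]$, because $\cosh\sqrt x=\sum_{m\ge0}x^m/(2m)!$. Its values at the endpoints are $2$ and $e/2+3/(2e)<2$. The second expectation is $\cosh^2(u/2)$, and $\cosh x\le e^{x^2/2}$.
\end{proof}

\begin{proposition}[hold-out bound]\label{prop:holdout}
Let $\xi_1,\ldots,\xi_n$ be i.i.d. and let $b,\sigma,H>0$. Let $\mathcal G$ be a countable class of measurable functions with $|g|\le b$ and $\mathbb E[g(\xi_1)^2]\le\sigma^2$ for all $g\in\mathcal G$. Put
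\[
r=\sigma\sqrt n,\qquad T=\{\pm(g(\xi_1),\ldots,g(\xi_n))\,:\,g\in\mathcal G\}.
\]
Suppose that, for every value of the sample and every integer $j\ge0$, the set $T$ has a $2^{-j}r$-net $T_j$ with at most $e^{(j+2)H}$ points. Then
\[
\mathbb E\sup_{g\in\mathcal G}\left|\sum_{k=1}^n\epsilon_kg(\xi_k)\right|=\mathbb E\sup_{t\in T}\langle\epsilon,t\rangle\le18\,bH+29\,r\sqrt H.
\]
\end{proposition}

\begin{proof}
Set $\theta=(b+r/\sqrt H)^{-1}$, so that $\theta b\le1$.

\smallskip
\noindent\textit{First step: holding out.} Let $\epsilon'$ be an independent copy of $\epsilon$. The vectors $\eta=(\epsilon+\epsilon')/2$ and $(\epsilon-\epsilon')/2$ add up to $\epsilon$, and each has independent coordinates with the law of Lemma \ref{lem:signs}. Hence $\mathbb E\sup_{t\in T}\langle\epsilon,t\rangle\le2\,\mathbb E\sup_{t\in T}\langle\eta,t\rangle$. Define
\[
I=\{k:\eta_k=0\},\qquad\|t\|_I^2=\sum_{k\in I}t_k^2,\qquad W=\sup_{t\in T}\left\{\langle\eta,t\rangle-2\theta\|t\|_I^2\right\}.
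\]
Condition on $\eta$ and on $(\xi_k)_{k\notin I}$. For each $g$, the sum $\sum_k\eta_kg(\xi_k)$ is then fixed, while $\sum_{k\in I}g(\xi_k)^2$ has mean at most $\sigma^2\#I$. The mean of a supremum is at least the supremum of the means, so the conditional mean of $W$ is at least $\sup_{t\in T}\langle\eta,t\rangle-2\theta\sigma^2\#I$. Since $\mathbb E[\#I]=n/2$, we obtain
\begin{equation}\label{eq:holdout}
\mathbb E\sup_{t\in T}\langle\epsilon,t\rangle\le2\,\mathbb E[W]+2\theta r^2.
\end{equation}

\noindent\textit{Second step: telescoping.} Now fix the whole sample and its nets, and let $\mathbb E_\eta$ be the average over $\eta$. For $t\in T$, let $p_j(t)$ be a nearest point of $T_j$. Then
\[
t=p_0(t)+\sum_{j\ge1}\big(p_j(t)-p_{j-1}(t)\big),\qquad\|p_0(t)\|_I^2\le2\|t\|_I^2+2r^2.
\]
With $D_j=\{p_j(t)-p_{j-1}(t):t\in T\}$, it follows that
\begin{equation}\label{eq:chain}
W\le2\theta r^2+\max_{s\in T_0}\left\{\langle\eta,s\rangle-\theta\|s\|_I^2\right\}+\sum_{j\ge1}\max_{d\in D_j}\langle\eta,d\rangle.
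\end{equation}
The set $D_j$ has at most $e^{(2j+3)H}$ elements, each of norm at most $3\cdot2^{-j}r$. In particular the series converges uniformly in $\eta$.

\smallskip
\noindent\textit{Third step: the finite maxima.} For $s\in T_0$ we have $|\theta s_k|\le1$. Applying Lemma \ref{lem:signs}(i) in each coordinate gives $\mathbb E_\eta\exp(\theta\langle\eta,s\rangle-\theta^2\|s\|_I^2)\le1$. By \eqref{eq:max}, the first maximum in \eqref{eq:chain} has mean at most $2H/\theta$. Next, Lemma \ref{lem:signs}(ii) and \eqref{eq:max}, with $2^j\theta$ in place of $\theta$, give
\[
\mathbb E_\eta\max_{d\in D_j}\langle\eta,d\rangle\le2^{-j}\left(\frac{(2j+3)H}\theta+\frac94\,\theta r^2\right).
\]
As $\sum_{j\ge1}2^{-j}(2j+3)=7$, we get $\mathbb E_\eta[W]\le9H/\theta+17\theta r^2/4$ for every value of the sample. By \eqref{eq:holdout} and the choice of $\theta$,
\[
\mathbb E\sup_{t\in T}\langle\epsilon,t\rangle\le\frac{18H}\theta+\frac{21}2\,\theta r^2\le18\,bH+\left(18+\frac{21}2\right)r\sqrt H.\qedhere
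\]
\end{proof}

\subsection{Block VC classes}

\begin{definition}[VC type]
Let $U>0$, $v\ge1$ and $C\ge(3\sqrt e)^v$. A countable class $\mathcal F$ of measurable functions $E\to[-U,U]$ is VC with constant envelope $U$ and characteristic $(C,v)$ if, for every probability $Q$ on $(E,\mathcal E)$ and every $0<a<1$, it can be covered by at most $Ca^{-v}$ balls of radius $aU$ in $L_2(Q)$.
\end{definition}

The nets required by Proposition \ref{prop:holdout} come from a single measure $Q$, the empirical distribution of the states in the short blocks.

\begin{lemma}\label{lem:nets}
Let $\mathcal F$ be as above, let $0<\sigma'\le LU$, and put $H=\log C+v\log(LU/\sigma')$. Given any blocks $B_1,\ldots,B_n$, define $t(f)=\big(f'(B_k)\mathrm 1_{\{\ell(B_k)\le L\}}\big)_{k\le n}$. For every integer $j\ge0$, the set $\{\pm t(f):f\in\mathcal F\}$ has a $2^{-j}\sigma'\sqrt n$-net with at most $e^{(j+2)H}$ points.
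\end{lemma}

\begin{proof}
List, with repetitions, the states $x_1,\ldots,x_m$ of the blocks of length at most $L$, so that $m\le nL$. If $m=0$ the set is $\{0\}$. Otherwise let $Q=m^{-1}\sum_i\delta_{x_i}$. Cauchy-Schwarz within each block gives
\[
\|t(f)-t(g)\|^2\le L\sum_{i=1}^m(f(x_i)-g(x_i))^2\le nL^2\|f-g\|_{L_2(Q)}^2.
\]
Cover $\mathcal F$ as in the definition, with $a=2^{-j-1}\sigma'/(LU)<1$, and pick one $f\in\mathcal F$ in each ball that meets $\mathcal F$. The corresponding vectors $\pm t(f)$ form a net of radius $2aUL\sqrt n=2^{-j}\sigma'\sqrt n$. Their number is at most $2Ca^{-v}\le2^{(j+2)v}e^H$. This is at most $e^{(j+2)H}$, because $4^v\le C\le e^H$.
\end{proof}

\section{Main result}\label{sec:main}

The tails of the regeneration time enter through one of two conditions:
\begin{itemize}
\item[(PM)] $\mathbb E_A[\tau_A^p]<\infty$ for some $p>1$;
\item[(EM)] $\mathbb E_A[\exp(\lambda\tau_A)]<\infty$ for some $\lambda>0$.
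\end{itemize}

\begin{theorem}[block Rademacher complexity, \cite{BP}]\label{th:main}
Suppose that (H) holds and that $\mathcal F$ is VC with constant envelope $U$ and characteristic $(C,v)$. Let $\sigma'$ and $L$ satisfy $0<\sigma'\le LU$ and
\[
\sup_{f\in\mathcal F}\mathbb E_A\left[\left(\sum_{i=1}^{\tau_A}f(X_i)\right)^2\right]\le\sigma'^2.
\]
Then, with $M=29$ and for every $n\ge1$,
\[
R_{n,B}(\mathcal F)\le M\left[vLU\log\frac{CLU}{\sigma'}+\sqrt{vn\sigma'^2\log\frac{CLU}{\sigma'}}\right]+nU\,\mathbb E_A[\tau_A\mathrm 1_{\{\tau_A>L\}}].
\]
The last term is at most
\begin{enumerate}[(i)]
\item $nU\,\mathbb E_A[\tau_A^p]/L^{p-1}$ under (PM);
\item $nU\exp(-L\lambda/2)\,C_\lambda$ under (EM), where $C_\lambda=2\,\mathbb E_A[\exp(\lambda\tau_A)]/\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|f'|\le U\ell$, the blocks longer than $L$ contribute at most $nU\,\mathbb E_A[\tau_A\mathrm 1_{\{\tau_A>L\}}]$ to $R_{n,B}(\mathcal F)$. For the other blocks, apply Proposition \ref{prop:holdout} with $\xi_k=B_k$, $\mathcal G=\{f'\mathrm 1_{\{\ell\le L\}}:f\in\mathcal F\}$, $b=LU$ and $\sigma=\sigma'$, using the nets of Lemma \ref{lem:nets}. We obtain
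\begin{equation}\label{eq:final}
R_{n,B}(\mathcal F)\le18\,LUH+29\,\sigma'\sqrt{nH}+nU\,\mathbb E_A[\tau_A\mathrm 1_{\{\tau_A>L\}}],
\end{equation}
where $H=\log C+v\log(LU/\sigma')\le v\log(CLU/\sigma')$. Finally, for $\tau>L$, we have $\tau\le\tau^p/L^{p-1}$ and $\tau\le(2/\lambda)e^{\lambda\tau/2}\le(2/\lambda)e^{\lambda\tau}e^{-\lambda L/2}$. These give (i) and (ii).
\end{proof}

\begin{remark}[the factor $U$ in (i)]
In the arXiv version of \cite{BP}, the remainder in (i) is printed without the factor $U$, although their proof produces it. The printed form follows from Theorem \ref{th:main} when $U\le1$, but it cannot hold for all $U$. Indeed, let the $X_i$ be independent and uniform on $E=A=\{1,\ldots,N\}$, so that $\tau_A=1$. Let $\mathcal F$ consist of $0$ and the functions $U\mathrm 1_{\{x\}}$. At most $a^{-2}$ points have $Q$-mass $a^2$ or more, so $(9e,2)$ is a characteristic. Take $n=1$, $L=N^{-1/2}$ and $\sigma'=LU$. Then $R_{1,B}(\mathcal F)=U$, whereas the printed bound is at most $9MUN^{-1/2}+N^{(p-1)/2}$. For any $M$, this is less than $U$ once $N$, and then $U$, are large.
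\end{remark}

\begin{remark}[independent observations]
The proof only requires the blocks to be i.i.d. With blocks of length one and $L=1$, the remainder vanishes and Theorem \ref{th:main} is the inequality of \cite{GG}, in the form used by \cite{BP}. That inequality is thus obtained along the way. The constants in \eqref{eq:final} have not been optimized.
\end{remark}

\end{document}
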